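\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Tcan}{T_{\mathrm{can}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\mk}[1]{#1^{\mathrm{(t)}}}

\title{Tracks and automorphisms of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

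\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guirardel and Levitt which describes the outer automorphisms of a one-ended relatively hyperbolic group by means of twists, mapping class groups, and McCool groups of parabolic subgroups. Torsion is allowed, and the parabolic groups are arbitrary finitely generated groups.

The hard step is to turn an action on an $\R$-tree into a splitting. We do this by drawing one track in a presentation complex, using three elementary lemmas about isometries of intervals. This replaces the Rips machine and its extension to hypostable actions. We also recover the relative version of Paulin's theorem, and the description of the automorphisms of a malnormal quasiconvex subgroup which extend to a hyperbolic group.
\end{abstract}

\section{Introduction}

This paper is about the way splittings control the automorphisms of a relatively hyperbolic group. For hyperbolic groups the link was found by Paulin \cite{Pa}: infinitely many outer automorphisms degenerate to an action on an $\R$-tree, from which the Rips machine \cite{BF,GLP} extracts a splitting. Combining this with the JSJ decomposition, Sela \cite{Se} and Levitt \cite{Le2} determined $\Out(G)$ up to finite index for one-ended hyperbolic $G$. Guirardel and Levitt \cite{GL15} did the same for relatively hyperbolic groups. Our purpose is to give a simpler proof of their theorem.

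Throughout, $G$ is hyperbolic relative to a finite family $\cP=\{P_1,\dots,P_n\}$ of finitely generated subgroups, $\cH$ is another finite family of finitely generated subgroups, and $\cQ=\cP\cup\cH$. A subgroup is \emph{elementary} if it is virtually cyclic (possibly finite) or \emph{parabolic}, that is, conjugate into some $P_i$. An outer automorphism \emph{acts trivially} on a subgroup if one of its representatives is the identity there. We write $\Out(G;\cP,\mk\cH)$ for the group of outer automorphisms which preserve the conjugacy class of each $P_i$ and act trivially on each member of $\cH$, and similarly for other families.

\begin{thm}[{\cite[Theorems 4.3 and 4.6]{GL15}}; see Section \ref{s:one}]\label{main}
Suppose that the $P_i$ are infinite and that $G$ is one-ended relative to $\cQ$. Let $\Tcan$ be the canonical elementary JSJ tree relative to $\cQ$. There are finite index subgroups, denoted by $\Out^1$, of $\Out(G;\cP,\mk\cH)$ and $\Out(G;\mk\cP,\mk\cH)$, and exact sequences
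\begin{gather*}
1\to\cT\to\Out^1(G;\cP,\mk\cH)\to\prod_{v}MCG_v\times\prod_{w}\Out(G_w;\mk\Inc_w,\mk\cH_{|G_w})\to1,\\
1\to\cT\to\Out^1(G;\mk\cP,\mk\cH)\to\prod_{v}MCG_v\to1.
\end{gather*}
Here $v$ runs over the QH vertices of $\Tcan/G$, and $w$ over its parabolic vertices. The kernel $\cT$ is the group of twists of $\Tcan$, a quotient of a finite product of elementary subgroups.
\end{thm}

The family $\Inc_w$ consists of the edge groups at $w$, and $MCG_v$ is a mapping class group attached to the orbifold at $v$. See Subsections \ref{s:trees} and \ref{s:jsj} for the definitions. Recall that $G$ is \emph{toral} if it is torsion-free and the $P_i$ are abelian.

\begin{cor}[{\cite[Theorem 1.4]{GL15}}]\label{toral}
If $G$ is toral and one-ended, a finite index subgroup of $\Out(G)$ fits in an exact sequence
$$1\to\cT\to\Out^1(G)\to\prod_{i=1}^pMCG^0(\Sigma_i)\times\prod_{k=1}^mGL_{r_k,n_k}(\Z)\to1$$
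with $\cT$ free abelian of finite rank. Here $MCG^0(\Sigma)$ is the group of mapping classes of a compact surface $\Sigma$ preserving each boundary component and its orientation, and $GL_{r,n}(\Z)$ is the pointwise stabilizer of $n$ basis vectors in $GL_{r+n}(\Z)$.
\end{cor}

Two other results of \cite{GL15}, which need no assumption on ends, come out of the same argument.

\begin{thm}[{\cite[Theorem 1.5]{GL15}}; see Subsection \ref{s:rigid}]\label{paulin}
If no $P_i$ equals $G$ and $\Out(G;\cP,\mk\cH)$ is infinite, then $G$ has a non-trivial splitting over an elementary subgroup relative to $\cQ$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{GL15}}; see Section \ref{s:ext}]\label{ext}
Let $G$ be hyperbolic, and let $P$ be a quasiconvex almost malnormal subgroup. Suppose that the group $\Out(P\nearrow G)$ of outer automorphisms of $P$ which extend to $G$ is infinite. Then $G$ has a splitting with a vertex group $G_v=P$ such that $\Out(P;\mk\Inc_v)$ is a finite index subgroup of $\Out(P\nearrow G)$.
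\end{thm}

We now compare the methods. The difficulty in Theorem \ref{main} is to show that only finitely many outer automorphisms of a rigid vertex group come from $G$. In \cite{GL15} the vertex group is first shown to be relatively quasiconvex, hence relatively hyperbolic by \cite{Hr}. The limiting action on an $\R$-tree need not be stable, so Rips theory does not apply to it directly. Guirardel and Levitt introduce hypostability, study indecomposable subtrees \cite{Gu2}, and adapt the proofs of \cite{BF,Gu1}. Earlier splitting theorems for relatively hyperbolic groups \cite{BS,DS} also rest on Rips theory, and later accounts such as \cite{AM,HM} quote either \cite{GL15} or \cite{BF}.

We replace all of this by the following statement, which we prove from scratch.

\begin{thm}[see Section \ref{s:track}]\label{tree}
Let $G$ act on an $\R$-tree $T$, relative to $\cQ$ and with elementary arc stabilizers. Let $A$ be a subgroup containing an element which is hyperbolic in $T$. Suppose that $A$ preserves a subtree $T_A$ with $uT_A\cap T_A=\emptyset$ for all $u\in G\setminus A$. Then $G$ acts on a simplicial tree, relative to $\cQ$ and with elementary edge stabilizers, in which $A$ fixes no point.
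\end{thm}

One may always take $A=G$ if the action is non-trivial. Allowing other $A$ lets us work in $G$ all along, so quasiconvexity of JSJ vertex groups plays no role.

Here is the idea. The tree $T$ induces a foliation on a presentation complex. An arc with large stabilizer forces a compact leaf, which gives the splitting at once. This is why no form of stability has to be assumed. In the absence of such a leaf, we trim the foliated bands until the leaves are trees. If finite branches are dense, we join two of them by a transverse segment. If not, we find a simple closed transversal. Either way we obtain a track with virtually cyclic stabilizer, and the map to $T$ shows that it is essential. We need neither a sequence of Rips moves nor a classification of minimal components.

Much of this has its origin in Rips theory. The two kinds of tracks correspond to its thin and surface cases. Lemma \ref{reach} is a form of Imanishi's theorem (see \cite{GLP}). Lemma \ref{trim} is a form of the theorem on independent generators of Gaboriau \cite{Ga} and Gaboriau--Levitt--Paulin \cite{GLP}. The ideas of sliding a relation to the side of a band, and of shortening the bands to make the leaves finite, come from these papers and \cite{Le1}. What we add are short proofs of these two lemmas, and the direct construction of the track. The treatment of large arc stabilizers starts from an observation in \cite[Section 9]{GL15}, and Sections \ref{s:one} and \ref{s:ext} follow the plan of \cite{Le2,GL15}.

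No result of \cite{GL15} is assumed. Like that paper, we quote basic properties of relatively hyperbolic groups, the Bestvina--Paulin limit, Levitt's facts on graphs of groups, and the construction of the tree $\Tcan$ which appears in the statement. We do not simplify that construction, and Theorems \ref{paulin} and \ref{tree} do not depend on it. We do not revisit the other parts of \cite{GL15}, such as the criteria for $\Out(G)$ to be infinite.

Sections \ref{s:prelim} and \ref{s:rh} collect the background and treat rigid groups, assuming Theorem \ref{tree}. Sections \ref{s:one} and \ref{s:ext} prove Theorems \ref{main} and \ref{ext}. The last two sections prove Theorem \ref{tree}, and only use Subsections \ref{s:tracks} and \ref{s:elem}.

\section{Preliminaries}\label{s:prelim}

\subsection{Trees and relative automorphisms}\label{s:trees}

A subgroup is \emph{elliptic} in a simplicial tree or an $\R$-tree if it fixes a point. By Serre's lemma, a finitely generated subgroup which is not elliptic contains a hyperbolic element. An action is \emph{relative to $\cQ$} if all members of $\cQ$ are elliptic. The group $G$ is \emph{one-ended relative to $\cQ$} if it is elliptic in every simplicial tree relative to $\cQ$ with finite edge stabilizers. Arcs are non-degenerate, and their stabilizers are pointwise stabilizers.

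An \emph{elementary tree} is a simplicial $G$-tree relative to $\cQ$ with elementary edge stabilizers. For a vertex $v$, we denote by $\Inc_v$ the family of stabilizers of edges at $v$, and by $\cH_{|G_v}$ the family of conjugates of members of $\cH$ whose only fixed point is $v$.

Virtually cyclic groups have finitely many outer automorphisms. This gives the following remark.
\begin{itemize}
\item[(V)] If a group of outer automorphisms permutes a finite set of conjugacy classes of virtually cyclic subgroups, then a finite index subgroup acts trivially on all of them.
\end{itemize}

\subsection{Automorphisms preserving a tree \cite{Le2}}

Let $S$ be a minimal simplicial $G$-tree, other than a line on which $G$ acts by translations. Let $\Out^0(S)$ be the group of outer automorphisms which preserve $S$ and act trivially on the finite graph $S/G$. Restriction to vertex groups defines
$$\rho=(\rho_v):\Out^0(S)\to\prod_{v\in S/G}\Out(G_v).$$
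If $G_v$ is self-normalizing, $\rho_v(\Phi)$ is given by any representative of $\Phi$ preserving $G_v$. The group of twists $\cT\subset\ker\rho$ is generated by the twists around oriented edges $e$ by elements of the centralizer $Z_{G_{o(e)}}(G_e)$, where $o(e)$ is the origin of $e$. We use three facts.
\begin{itemize}
\item[(L1)] The image of $\rho$ contains $\prod_v\Out(G_v;\mk\Inc_v)$ \cite[Proposition 2.1]{Le2}.
\item[(L2)] If every edge $e$ has an endpoint $v$ such that $G_e$ is self-normalizing in $G_v$, then $\ker\rho=\cT$ \cite[Proposition 2.2 and proof of Proposition 2.3]{Le2}.
\item[(L3)] $\cT$ is the quotient of $\prod_eZ_{G_{o(e)}}(G_e)$, taken over the oriented edges of $S/G$, by the diagonally embedded centers of the vertex and edge groups \cite[Proposition 3.1]{Le2}.
\end{itemize}

\subsection{Tracks \cite{Du}}\label{s:tracks}

Let $G$ act on a simply connected complex $K$ made of triangles. A \emph{pattern} is a $G$-invariant subset which avoids the vertices, meets each edge in a finite set, and meets each triangle in a compact properly embedded $1$-manifold. Its components are \emph{tracks}.

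Since $K$ is simply connected, each track separates it into two parts. So the graph dual to a pattern is a $G$-tree, whose edges are the tracks (we subdivide if there are inversions). Stabilizers of vertices of $K$ are elliptic in this tree. A path which is transverse to the pattern and crosses each track at most once projects to a geodesic.

\section{Relatively hyperbolic groups}\label{s:rh}

\subsection{Elementary subgroups}\label{s:elem}

We refer to \cite{Bo2,Hr,Os} for the following facts. Finite groups may be removed from $\cP$, so we assume that the $P_i$ are infinite. The group $G$ is finitely generated, and finitely presented relative to $\cP$, hence relative to $\cQ$. An infinite elementary subgroup lies in a unique maximal elementary subgroup, which is self-normalizing. A non-elementary subgroup contains a free group of rank two with no non-trivial parabolic element.

The group $G$ acts properly on a proper geodesic $\delta$-hyperbolic space $\cX$. It acts cocompactly on the complement $\cX_0$ of an invariant family of disjoint open horoballs, whose stabilizers are the conjugates of the $P_i$. Therefore, for each $r$, there is a number $M(r)$ with the following property.
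\begin{itemize}
\item[$(*)$] If $d(x,\cX_0)\le r$, at most $M(r)$ elements of $G$ move $x$ by at most $r$. If $d(x,\cX_0)>r$, all such elements preserve the horoball containing $x$.
\end{itemize}

\begin{lem}[compare {\cite[Lemma 3.1]{GL15}}]\label{large}
There is $M$ such that every elementary subgroup $F$ with $|F|>M$ lies in a unique maximal elementary subgroup $E$. The group $E$ is self-normalizing, and either it is parabolic or it contains $F$ with finite index.
\end{lem}

\begin{proof}
Only finite $F$ need an argument. There is $r=r(\delta)$ such that a finite group of isometries moves some point by at most $r$ \cite[III.$\Gamma$.3.3]{BH}, and moves by at most $r$ every point of a geodesic line whose two ends it fixes. Every geodesic line meets $\cX_0$. So if $|F|>2M(r)$, then by $(*)$ the group $F$ is parabolic and preserves no pair of points of $\partial\cX$. It therefore lies in no other maximal elementary subgroup.
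\end{proof}

\subsection{The canonical JSJ tree \cite{GL17}}\label{s:jsj}

Suppose that $G$ is one-ended relative to $\cQ$. The tree $\Tcan$ is a minimal elementary tree, invariant under $\Out(G;\cQ)$, with the following properties. See \cite[Theorem 13.1]{GL10} and \cite[Theorem 5.1]{GL09}, both published as parts of \cite{GL17}.
\begin{itemize}
\item[(J1)] Each edge has infinite stabilizer. It joins a vertex with non-elementary stabilizer to a vertex with maximal elementary stabilizer.
\item[(J2)] A non-elementary vertex group $G_v$ is \emph{rigid} if it is elliptic in all elementary trees. Otherwise it is \emph{QH}: it maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold. Let $\cB_v$ be the family of preimages of boundary subgroups. Every infinite subgroup of $G_v$ which belongs to $\Inc_v$ or is conjugate to a member of $\cQ$ lies in a member of $\cB_v$, and every member of $\cB_v$ contains such a subgroup.
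\item[(J3)] Some elementary tree $T'$ with finitely generated edge and vertex stabilizers has the same elliptic subgroups as $\Tcan$.
\end{itemize}

For a QH vertex we set $MCG_v=\Out(G_v;\mk\cB_v,\mk\cF_v)$, where $\cF_v$ is the family of finite subgroups of $G_v$. If all members of $\cH$ are infinite, our proof also works with $\cF_v=\emptyset$, which is the choice made in \cite[Theorem 4.3]{GL15}. The group $MCG_v$ maps with finite kernel onto a finite index subgroup of the extended mapping class group of the orbifold \cite{DG}.

By (J1), all vertex stabilizers are self-normalizing. If $e=vw$ with $G_w$ elementary, then the normalizer of $G_e$ lies in $G_w$. So the centralizer of $G_e$ is elementary, and $G_e=G_v\cap G_w$ is self-normalizing in $G_v$. In particular $\Tcan$ is not a line, and (L2) applies.

\begin{lem}[compare {\cite[Lemma 3.7]{GL15}}]\label{fg}
Vertex and edge stabilizers of $\Tcan$ are finitely generated.
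\end{lem}

\begin{proof}
Let $e=vw$ be as above. The group $G_w$ is virtually cyclic or conjugate to a $P_i$, so it is finitely generated. The non-elementary group $G_v$ is the stabilizer of a vertex $v'$ of $T'$, and $G_w$ fixes a vertex $w'$ of $T'$. If $w'=v'$, then $G_e=G_w$. If not, the stabilizer of the first edge of $[v',w']$ is an elementary subgroup of $G_v$ containing $G_e$. It lies in $G_w$, so it equals $G_e$.
\end{proof}

\subsection{Automorphisms of rigid groups}\label{s:rigid}

\begin{prop}\label{rigid}
Let $S$ be a minimal elementary tree, possibly a point, with finitely generated vertex and edge stabilizers. Let $A=G_v$ be a non-elementary vertex stabilizer. If $\Out^0(S)\cap\Out(G;\cP,\mk\cH)$ has infinite image in $\Out(A)$, then $A$ fails to be elliptic in some elementary tree.
\end{prop}

Theorem \ref{paulin} is the case where $S$ is a point, since its hypotheses force $G$ to be non-elementary.

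\begin{proof}
Choose representatives $\alpha_k$ which preserve $A$ and have distinct classes in $\Out(A)$. As $A$ fixes only $v$, it is self-normalizing, so the embeddings $\alpha_k:A\to G$ are pairwise non-conjugate. Let
$$d_k=\inf_{x\in\cX}\max_s d(x,\alpha_k(s)x),$$
where $s$ runs over a finite generating set of $A$. Since $A$ is not parabolic, $(*)$ shows that a point moved at most $r$ by all $\alpha_k(s)$ is $r$-close to $\cX_0$. Properness and cocompactness now give $d_k\to\infty$.

Rescale $\cX$ by $1/d_k$, and let $A$ act through $\alpha_k$. By the Bestvina--Paulin method, a subsequence converges to an action of $A$ on an $\R$-tree $T_A$ without a fixed point. The limit has two standard properties (see \cite{Pa}, \cite[Section 3]{Be} and \cite[Section 2]{BS}).
\begin{itemize}
\item[(i)] For each arc there are points $m_k\in\cX$ such that, if $a$ and $b$ fix the arc, then $\alpha_k([a,b])$ moves $m_k$ by at most $r_0=r_0(\delta)$ for large $k$.
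\item[(ii)] If $a$ is hyperbolic in $T_A$, the stable translation length of $\alpha_k(a)$ in $\cX$ tends to infinity.
\end{itemize}

Arc stabilizers are elementary. Otherwise, one of them contains a free group $\langle a,b\rangle$ with no non-trivial parabolic element. Applying (i) and $(*)$ to the distinct elements $[a,b^j]$, for $1\le j\le M(r_0)+1$, we find that some $\alpha_k([a,b])$ is parabolic. Then so is $[a,b]$, a contradiction.

Let $H\subset A$ belong to $\Inc_v$ or be conjugate to a member of $\cQ$. For $a\in H$, the stable translation length of $\alpha_k(a)$ does not depend on $k$. Indeed, $H$ is parabolic, or $\alpha_k$ acts on $H$ as a conjugation, or $H$ is virtually cyclic and conjugate to $\alpha_k(H)$. By (ii) and Serre's lemma, $H$ is elliptic in $T_A$.

We may therefore replace each vertex in the orbit of $v$ by a copy of $T_A$, attaching each incident edge equivariantly to a point fixed by its stabilizer. We get an action of $G$ on an $\R$-tree, relative to $\cQ$ and with elementary arc stabilizers, in which the copies of $T_A$ are disjoint. Theorem \ref{tree} applies.
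\end{proof}

\section{Automorphisms of one-ended groups}\label{s:one}

\begin{proof}[Proof of Theorem \ref{main}]
The second sequence is the first one with $\cH$ replaced by $\cP\cup\cH$: the tree does not change, and the parabolic factors become trivial. So we prove the first.

Let $\cO=\Out^0(\Tcan)\cap\Out(G;\cP,\mk\cH)$, which has finite index in $\Out(G;\cP,\mk\cH)$. Define $\cM_v\subset\Out(G_v)$ to be $MCG_v$ if $v$ is QH, $\Out(G_v;\mk\Inc_v,\mk\cH_{|G_v})$ if $G_v$ is parabolic, and trivial otherwise. We take
$$\Out^1=\cO\cap\rho^{-1}\Bigl(\prod_v\cM_v\Bigr).$$

\emph{The kernel.} An element of $\ker\rho$ acts trivially on every elliptic subgroup, so it lies in $\Out^1$. By (L2) and (L3), $\ker\rho=\cT$ is a quotient of a finite product of elementary groups.

\emph{The image.} Let $\Phi_v\in\cM_v$. It acts trivially on $\Inc_v$. By (L1) it extends to some $\Phi\in\Out^0(\Tcan)$ which acts trivially on the stabilizers of all vertices outside the orbit of $v$. To see that $\Phi\in\cO$, we need only consider a conjugate $Q$ of a member of $\cQ$ which fixes $v$ and no adjacent vertex. If $v$ is QH, then $Q$ is finite or lies in a member of $\cB_v$, so $\Phi$ acts trivially on $Q$. If $G_v$ is parabolic, then $Q\in\cH_{|G_v}$ when $Q$ comes from $\cH$, and $Q=G_v$ when $Q$ comes from $\cP$. Thus $\Phi\in\cO$, and $\rho(\Out^1)=\prod\cM_v$.

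\emph{The index.} We first show that $\cO\cap\rho_v^{-1}(\cM_v)$ has finite index in $\cO$ when $G_v$ is not parabolic. If $G_v$ is virtually cyclic, $\Out(G_v)$ is finite. If it is rigid, $\rho_v(\cO)$ is finite by Lemma \ref{fg} and Proposition \ref{rigid}. If it is QH, the members of $\cB_v$ are the maximal virtually cyclic subgroups of $G_v$ containing one of the infinite groups listed in (J2). So $\rho_v(\cO)$ permutes the finitely many conjugacy classes in $\cB_v\cup\cF_v$, and (V) applies.

It remains to see that the conditions at parabolic vertices follow from the others. Suppose that $\Phi\in\cO$ has $\rho_v(\Phi)\in\cM_v$ at all non-parabolic vertices, and let $G_w$ be parabolic. For an edge $e=vw$, the vertex $v$ is rigid or QH, so $\Phi$ has a representative which is the identity on $G_e$. This representative preserves $G_w$, the maximal elementary subgroup containing $G_e$. Similarly, a representative which is the identity on $H\in\cH_{|G_w}$ preserves $G_w$, because $H$ fixes only $w$. Hence $\rho_w(\Phi)\in\cM_w$.
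\end{proof}

\begin{proof}[Proof of Corollary \ref{toral}]
Remove the cyclic groups from $\cP$, which preserves relative hyperbolicity. The $P_i$ then represent the conjugacy classes of non-cyclic maximal abelian subgroups, so $\Out(G;\cP)$ has finite index in $\Out(G)$. Apply Theorem \ref{main} with $\cH=\emptyset$.

A QH group is the fundamental group of a surface $\Sigma$, and $MCG_v=MCG^0(\Sigma)$ by the Dehn--Nielsen--Baer theorem. At a parabolic vertex, $\Out(G_w;\mk\Inc_w)$ is the pointwise stabilizer of the smallest direct summand containing the edge groups, so it is some $GL_{r,n}(\Z)$.

Finally, a non-elementary $G_v$ has trivial center and $Z_{G_v}(G_e)=G_e$. The edge relations in (L3) remove exactly these factors. What remains is $\cT\simeq\prod_w(G_w^{\,d(w)}/G_w)$, where $w$ runs over the abelian vertices of $\Tcan/G$ of valence $d(w)\geq1$, and $G_w$ is embedded diagonally. This group is free abelian of finite rank.
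\end{proof}

\section{Extendable automorphisms}\label{s:ext}

\begin{proof}[Proof of Theorem \ref{ext}]
The group $P$ is not virtually cyclic, since $\Out(P)$ is infinite. By accessibility \cite{Du,GL17}, $G$ acts on a tree $S$ with finite edge stabilizers so that $P$ fixes a vertex $u$ whose stabilizer $L$ is one-ended relative to $P$. If an automorphism $\alpha$ of $G$ preserves $P$, then $\alpha^{\pm1}(L)$ is elliptic in $S$. It must fix $u$, the only fixed point of $P$. So $\alpha(L)=L$, and $\Out(P\nearrow G)\subset\Out(P\nearrow L)$.

The group $L$ is quasiconvex \cite[Proposition 1.2]{Bo1}, hence hyperbolic. It is hyperbolic relative to $P$ by \cite[Theorem 7.11]{Bo2}. Let $v$ be a vertex of its canonical tree fixed by $P$. By (J2), $v$ is not QH. It is not rigid, for otherwise $\Out^1(L;P)$ would act trivially on $P$ and $\Out(P\nearrow L)$ would be finite. So $L_v=P$. By Theorem \ref{main}, $\Out(P;\mk\Inc_v)$ has finite index in $\Out(P\nearrow L)$.

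Refine $S$ at $u$ using the canonical tree of $L$. Then $P$ is a vertex group of a splitting of $G$. Its family $\cK$ of incident edge groups consists of $\Inc_v$ and some finite groups. The hyperbolic group $P$ has finitely many conjugacy classes of finite subgroups, so by (V) the group $\Out(P;\mk\cK)$ also has finite index in $\Out(P\nearrow L)$. By (L1),
\[\Out(P;\mk\cK)\subset\Out(P\nearrow G)\subset\Out(P\nearrow L).\qedhere\]
\end{proof}

\section{Systems of isometries}\label{s:sys}

A \emph{system} $X$ consists of a non-empty finite union $D\subset\R$ of bounded open intervals, and a finite family of isometries $\varphi(x)=\pm x+c_\varphi$ between open subintervals of $D$, called \emph{generators}. A \emph{word} is a composition of generators and their inverses. Its domain is an open interval.

Consider the graph with vertex set $D$ and with an edge $(\varphi,x)$ from $x$ to $\varphi(x)$ for each $x$ in the domain of each generator $\varphi$. Its components are the \emph{leaves}. They are locally finite.

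Let $\Lambda\subset\R$ be a countable $\mathbb Q$-subspace containing the $c_\varphi$ and the endpoints of the domains. We enlarge it whenever new intervals are introduced. Points outside $\Lambda$, and their edges and leaves, are \emph{generic}. A word which fixes a generic point is the identity on its domain. A finite connected piece of a generic leaf can therefore be \emph{slid} into nearby leaves, and a small slide does not change the valence of its vertices.

\subsection{Reaching an interval}

\begin{lem}\label{reach}
Let $J\subset D$ be an open interval, and let $U$ be the set of points whose leaf meets $J$. Then $U$ is a finite union of open intervals. There is $N$ such that each point of $U$ is sent into $J$ by a word of length at most $N$.
\end{lem}

\begin{proof}
We may assume that the set of generators is closed under inverses. The set $U$ is open and invariant. Call a component of $U$ \emph{special} if it contains $J$ or an endpoint of a domain. There are finitely many of these.

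Let $C$ be another component. If $C$ meets the domain of $\varphi$, it lies in that domain. Then $\varphi(C)$ is either a non-special component, or the intersection of a special one with the image of $\varphi$. Following a path from $C$ to $J$, we see that $C$ has the same length as one of these finitely many intersections. As $D$ is bounded, $U$ has finitely many components, say $m$.

For small $t>0$, let $U_t$ be the set of the $2m$ points of $U$ at distance $t$ from $\R\setminus U$. Let $a\pm t$ be one of them. A given generator is defined at $a\pm t$ for all small $t$ or for none. In the first case the image is $a'\pm t\in U$, and either $a'\in U$ or $a'\pm t\in U_t$. Hence there are $t_0>0$ and a compact set $C_0\subset U$ such that
$$U=C_0\cup\bigcup_{t<t_0}U_t,$$
and such that every neighbour of a point of $U_t$ lies in $U_t\cup C_0$ when $t<t_0$. A shortest path from a point of $U_t$ to $J$ thus ends or enters $C_0$ within $2m$ steps. Finally, $C_0$ is covered by finitely many of the open sets $w^{-1}(J)$, with $w$ a word.
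\end{proof}

\subsection{Trimming the leaves to trees}

A system $Y$ on $D$ \emph{generates} $X$ if the domain of each generator of $X$ can be cut at finitely many points so that, on each open piece, this generator agrees with a word of $Y$. This relation is transitive. We denote by $X_t$ the system obtained by shortening every domain by $t$ at both ends.

\begin{lem}\label{trim}
Suppose that all leaves of $X_t$ are finite, for every $t>0$. Then, by restricting each generator of $X$ to finitely many disjoint intervals, one can obtain a system $Y$ which generates $X$ and whose generic leaves are trees.
\end{lem}

\begin{proof}
A \emph{side} is a pair $(\varphi,a)$, where $a$ is an endpoint of the domain of a generator $\varphi$ of $X$. Its distance to an edge $(\varphi,x)$ is $|x-a|$, and its distance to edges of other generators is infinite. For a set $\cS$ of sides, let $X(\cS,\varepsilon)$ be obtained by shortening the domains by $\varepsilon$ at the sides in $\cS$.

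Choose $\cS$ maximal such that $X(\cS,\varepsilon)$ generates $X$ for some $\varepsilon>0$, hence for all smaller ones (the empty set has this property). Fix such an $\varepsilon$, less than half the length of every domain.

We claim that every embedded cycle in a generic leaf of $X(\cS,\varepsilon)$ lies in $X_\varepsilon$. Otherwise, the least distance $d$ from an edge of the cycle to a side is less than $\varepsilon$. Let it be attained by the edge $e$ and the side $s=(\varphi,a)$. Note that $s\notin\cS$. Only one edge is at distance $d$ from $s$, so there is $d'>d$ such that the other edges of the cycle are at distance at least $d'$ from $s$. Take
$$0<\eta<\min(d,\ \varepsilon-d,\ d'-d).$$
The cycle can be slid in $X$ by any amount $t<d$. Slide it so that $e$ moves towards $s$. As $t$ runs through $(d-\eta,d)$, the edge $e$ sweeps out the part of $\varphi$ within $\eta$ of $s$. Meanwhile the other edges stay more than $\eta$ away from all sides in $\cS\cup\{s\}$. So this part of $\varphi$ agrees with a word of $X(\cS\cup\{s\},\eta)$. That system therefore generates $X(\cS,\eta)$, hence $X$. This contradicts the maximality of $\cS$ and proves the claim.

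It remains to remove the cycles of $X_\varepsilon$. Cut $D$ along the finite $X_\varepsilon$-leaves of the endpoints of its domains and images. The generators of $X_\varepsilon$ send pieces onto pieces. Cut each piece at its midpoint, and orient both halves towards it. Then $X_\varepsilon$ becomes a finite graph, whose vertices are oriented intervals and whose edges are isometries respecting these orientations. Every loop in this graph is the identity, so the edges of a maximal forest generate $X_\varepsilon$.

Let $Y$ consist of these edges, together with the parts of the generators of $X(\cS,\varepsilon)$ lying outside $X_\varepsilon$. It generates $X$. By the claim, an embedded generic cycle of $Y$ would use only edges of the forest, which is impossible.
\end{proof}

\subsection{Finding a cut}

\begin{lem}\label{cut}
Let $Y$ be a system whose generic leaves are infinite trees, and let $B\subset\R$ be finite. There are a generator $\psi$, generic points $x<y$ in its domain with $[x,y]\cap B=\emptyset$, and a finite set $W$ of generic points, with the following properties, where $e_t$ denotes the edge $(\psi,t)$.
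\begin{enumerate}
\item The edges with exactly one endpoint in $W$ are $e_x$ and $e_y$. No $e_t$ with $x<t<y$ has an endpoint in $W$.
\item Some ray in a generic leaf contains infinitely many edges $e_t$ with $x<t<y$.
\item Either {\rm(a)} $y\notin\pm x+\Lambda$, or {\rm(b)} an orientation-preserving word sends $x$ to $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a generic edge \emph{dead} if removing it from its leaf leaves a finite component. We call this component its \emph{twig}. Twigs persist under small slides. An edge with an endpoint in a twig is itself dead, and its own twig is contained in the given one.

\medskip
\emph{Case (a): dead edges are dense in the domain of every generator.}
Take a ray $v_0,v_1,\dots$ in a generic leaf. Its set $Z$ of accumulation points in $\R$ is infinite. Indeed, suppose that $Z$ is finite. Then $d(v_n,Z)\to0$. As there are finitely many generators, for large $n$ the one taking $v_n$ to $v_{n+1}$, extended to $\R$, takes the point of $Z$ nearest $v_n$ to the point of $Z$ nearest $v_{n+1}$. So $d(v_n,Z)$ is eventually constant, hence zero. This is absurd since the $v_n$ are distinct.

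Thus there are a generator $\psi$ and a point $z\notin B$ of its domain at which edges $e_t$ of the ray accumulate. Choose dead edges $e_{x_0}$ and $e_{y_0}$ outside the leaf of $z$, with $x_0<z<y_0$ and $[x_0,y_0]\cap B=\emptyset$. Finitely many $e_t$ have an endpoint in one of their two twigs. Among these, take $x<z<y$ closest to $z$. Then $e_x$ and $e_y$ are dead, and their twigs $W_x$ and $W_y$ touch no $e_t$ with $x<t<y$.

By symmetry, suppose that $|W_y|\le|W_x|$. Then $W_y$ does not touch $e_x$, since otherwise $W_x\subsetneq W_y$. So every $e_t\neq e_y$ touching $W_y$ has $t\notin[x,y]$. This remains true if we slide $y$ and its twig slightly towards $z$. We do so, making $y$ generic and outside $\pm x+\Lambda$, and let $W=W_x\cup W_y$.

\medskip
\emph{Case (b): for some $\psi$ and some open interval $I_0$ in its domain, no $e_t$ with $t\in I_0$ is dead.}
We may assume that $I_0\cap B=\emptyset$. Call the generic edges $e_t$ with $t\in I_0$ \emph{marked}.

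Suppose that three marked edges of a leaf lie in three different branches at a vertex. Sliding this configuration gives an open interval whose generic points all have three infinite branches. By Lemma \ref{reach}, every vertex of the leaf is within bounded distance of such a point, so the leaf has exponential growth. But leaves have polynomial growth, since a word of length at most $n$ has the form $t\mapsto\pm t+\sum n_\varphi c_\varphi$ with integers $|n_\varphi|\le n$.

So, in a generic leaf meeting $I_0$, the convex hull of the marked edges does not branch. By Lemma \ref{reach}, every vertex is within bounded distance of a marked edge. Both sides of a marked edge are infinite. It follows that the marked edges form a sequence $(e_{t_n})_{n\in\Z}$ along a line, and that the part of the leaf between any two of them is finite.

Fix such a leaf. Give $t_n$ the sign $+$ or $-$ according to whether the word from $t_0$ to $t_n$ preserves orientation. The open interval spanned by $t_0,t_1,t_2$ meets the leaf, so by Lemma \ref{reach} it contains infinitely many $t_n$. Starting from $\{0,1,2\}$, exhaust $\Z$ by sets of consecutive indices, adding one index at a time. At some step the new point falls between two old points which were neighbours in $\R$. Two of these three points have the same sign, and they are neighbours either before or after this step.

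We obtain $x=t_i<y=t_j$ with the same sign, such that no $t_l$ with $l$ between $i$ and $j$ lies in $(x,y)$. Let $W$ be the vertex set of the part of the leaf between $e_x$ and $e_y$. Then (1) and (3b) hold. For (2), take any generic leaf meeting $(x,y)$. By Lemma \ref{reach} it contains infinitely many $e_t$ with $x<t<y$, and they all lie on its line.
\end{proof}

\section{From an $\R$-tree to a splitting}\label{s:track}

We prove Theorem \ref{tree}. Fix $g\in A$ hyperbolic in $T$. Its axis lies in $T_A$.

\subsection{The foliated complex}

Take the Cayley graph of $G$ for a finite generating set containing $g$, and cone off the cosets of the members of $\cQ$. By relative finite presentability, we can make this graph simply connected by attaching finitely many free orbits of discs. Triangulate them, and call the result $K$. The action of $G$ on $K$ is cocompact, and free away from the cone points. There is an edge $e_0$ from the base vertex $o$ to $go$. The dual tree of any pattern in $K$ is relative to $\cQ$.

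Since $T$ is relative to $\cQ$, there is an equivariant map $f$ from the vertices of $K$ to $T$, with $f(o)$ on the axis of $g$. Extend it linearly over the edges. The boundary of a triangle maps onto a tripod, possibly degenerate. For each leg of the tripod, join the pairs of boundary points lying over the interior of that leg by parallel segments. They fill a \emph{band} in a corner of the triangle. We extend $f$ so that it is constant on each segment.

Choose one edge in each orbit on which $f$ is not constant, including $e_0$. Identify their interiors with disjoint open intervals of $\R$, so that $f$ is isometric on each, and let $D$ be their union. The orbits of bands define a system $X$ on $D$, whose leaves are those of $K/G$. For each word $w$ there is $u\in G$ with $f\circ w=u\circ f$ on the domain of $w$.

For $u\in G$ and two components of $D$, the relation $uf(t)=f(t')$ defines an isometry $t'=\pm t+c$ between two intervals, possibly empty or reduced to points. We put all these constants $c$ and the endpoints of these intervals in $\Lambda$. Then the following hold for generic $t$:
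\begin{itemize}
\item an element which fixes $f(t)$ fixes the image of a neighbourhood of $t$;
\item if $f(t')$ is in the orbit of $f(t)$, then $t'\in\pm t+\Lambda$;
\item the point $t$ lies in exactly one band of each adjacent triangle.
\end{itemize}

\subsection{Arc stabilizers and finite leaves}

Let $M$ be given by Lemma \ref{large}. We choose an open interval $J\subset e_0$ according to two cases.

Suppose first that some $J$ is such that the stabilizer of $f(J)$ has more than $M$ elements. Let $E$ be the maximal elementary subgroup containing this stabilizer. By uniqueness, $E$ contains the stabilizer of every subarc. If $uf(J)\cap f(J)$ contains an arc, then $uEu^{-1}=E$ for the same reason, so $u\in E$. Now $E$ is parabolic or contains an elliptic subgroup with finite index, so it fixes a point $p\in T$. Shrink $J$ so that the distance to $p$ is injective on $f(J)$. Then no leaf meets $J$ twice. By Lemma \ref{reach}, the leaves meeting $J$ are finite.

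Otherwise, choose $J$ so that the stabilizer $F_0$ of $f(J)$ has maximal order. Then $F_0$ is finite, and it is the stabilizer of every subarc of $f(J)$, and of $f(t)$ for every generic $t\in J$.

In both cases, $f(t)$ has elementary stabilizer for generic $t\in J$. Suppose that the leaf of such a point is finite. Its preimage in $K$ is a pattern. Each track maps to a single translate of $f(t)$, so it has elementary stabilizer. The line $\bigcup_n g^ne_0$ maps injectively to $T$, so it crosses each track at most once. It crosses a track in each $g^ne_0$. Hence $g$ is hyperbolic in the dual tree, and we are done.

We may therefore assume that we are in the second case, and that all generic leaves meeting $J$ are infinite. By Lemma \ref{reach}, the set $U$ of points whose leaf meets $J$ is a finite union of open intervals. From now on $X$ denotes the restriction of our system to $U$.

\begin{lem}\label{finite}
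For every $t>0$, all leaves of $X_t$ are finite.
\end{lem}

\begin{proof}
A word of $X_t$ defined at $z$ is defined on $(z-t,z+t)$ as a word of $X$. If the $X_t$-leaf of $z$ is infinite, there are such words $w_n$, all with the same orientation, for which the points $w_n(z)$ are distinct and converge. The words $w_m^{-1}w_n$ translate a fixed neighbourhood of $z$ by arbitrarily small non-zero amounts. Conjugate them by a word sending $z$ into $J$. We get an interval $J'\subset J$, and elements of $G$ which translate $f(J')$ inside $f(J)$ by arbitrarily small non-zero amounts. We keep those for which the amount is less than $|J'|/2$.

These elements are hyperbolic in $T$, with arbitrarily small translation lengths. They normalize $F_0$. If $a$ and $b$ are two of them, then $ab$ and $ba$ agree near the midpoint of $f(J')$, so $a$ and $b$ commute modulo $F_0$. Fix $a$. Every $b$ normalizes the infinite virtually cyclic group $F_0\langle a\rangle$, so lies in the maximal elementary subgroup containing $a$. This subgroup is not elliptic in $T$, hence not parabolic, hence virtually cyclic. Its translation lengths therefore form a discrete set, a contradiction.
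\end{proof}

\subsection{Drawing the track}

Lemma \ref{trim} now provides a system $Y$ on $U$ which generates $X$. Its generic leaves are infinite trees. Cut the bands of $X$ along finitely many leaf segments, so that the generators of $Y$ are among the pieces and every piece agrees with a word of $Y$. For a generator of $Y$ we use the one-letter word.

View each piece as a stack of rectangles, one for each letter of its word (Lemma \ref{trim} allows the empty word, in which case the piece is the identity). The rectangle of a letter $\chi^{\pm1}$ is a copy of a part $R\times[0,1]$ of the band of $\chi$, where $R$ is the interval on which that letter is used.

By Lemma \ref{reach}, $U$ is covered by finitely many intervals $w^{-1}(J)$, with $w$ a word of $X$. Let $B$ consist of their endpoints and the endpoints of all the intervals $R$. Apply Lemma \ref{cut} to $Y$ and $B$, to get $\psi$, $x$, $y$ and $W$.

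In the bands of $Y$, draw all half-edges issuing from points of $W$. In the band of $\psi$, also draw the transverse segment $[x,y]\times\{1/2\}$, which joins the two loose ends. By Lemma \ref{cut}(1), the drawing in each band is an embedded $1$-manifold, whose boundary consists exactly of the points of $W$ on the two bases of the band.

Copy this drawing into every rectangle of every stack. This makes sense because $[x,y]$ avoids $B$, so it is contained in or disjoint from each $R$. In a piece with empty word, draw the leaf segments through the points of $W$. Every band of $X$ now contains an embedded $1$-manifold whose boundary consists of the points of $W$ on its bases. So the drawing lifts to a pattern in $K$.

Let $I=f([x,y])$. The pattern is made of leaf segments, on which $f$ is constant, and transverse segments, which $f$ maps homeomorphically onto translates of $I$. Let $\sigma$ be a lift of the transverse segment in the band of $\psi$, with $f(\sigma)=I$. Let $\tau$ be the track containing $\sigma$, and let $S$ be the tree dual to the pattern $G\tau$. We show that $S$ satisfies the conclusion of Theorem \ref{tree}.

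\subsection{The track is elementary and essential}

By the choice of $B$, we have $I\subset u_0f(J)$ for some $u_0\in G$. The finite group $F=u_0F_0u_0^{-1}$ is then the stabilizer of $I$, of $f(x)$, and of $f(y)$.

In case (a) of Lemma \ref{cut}, the points $f(x)$ and $f(y)$ are in different orbits. We set $C=F$.

In case (b), there is $h\in G$ with $hf(x+t)=f(y+t)$ for small $|t|$. It normalizes $F$, since it sends $f(x)$ to $f(y)$. As $I\cap hI=\{f(y)\}$, the arcs $h^nI$ are laid end to end along a line. We set $C=F\langle h\rangle$.

In both cases $C$ is virtually cyclic, and it has two properties.
\begin{itemize}
\item[(C1)] If $uI$ and $I$ have a common endpoint, then $u\in C$.
\item[(C2)] If $u\in C$ sends an interior point of $I$ to an interior point of $I$, then $u$ fixes $I$.
\end{itemize}

Follow a path in $\tau$ starting from $\sigma$. The images of two consecutive transverse segments have a common endpoint. By (C1), whenever $uI$ is the image of a transverse segment of $\tau$, we have $u\in C$. If $u$ preserves $\tau$, then $u\sigma$ is such a segment. So the stabilizer of $\tau$ lies in $C$, and $S$ is an elementary tree.

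Finally, take the ray given by Lemma \ref{cut}(2). After removing an initial segment, it avoids the finite set $W$. Lift it to a ray in a leaf of $K$, which $f$ sends to a single point $q$. This ray runs only through bands of $Y$. So it meets the pattern only by crossing translates $u_1\sigma,u_2\sigma,\dots$, and
$$q=u_nf(t_n)$$
for an infinite sequence of distinct points $t_n\in(x,y)$.

If $u_m\tau=u_n\tau$, then $u_m^{-1}u_n$ lies in $C$ and sends $f(t_n)$ to $f(t_m)$. By (C2), $m=n$. The ray thus crosses each track at most once, so it projects to a geodesic ray of $S$. It follows that the elements $u_1^{-1}u_n$ move the edge $\tau$ of $S$ arbitrarily far.

These elements send $f(t_n)$ to $f(t_1)$, and both points lie in $u_0T_A$. So they belong to $u_0Au_0^{-1}$. Hence $A$ has unbounded orbits in $S$, and fixes no point. This proves Theorem \ref{tree}. \qed

\end{document}
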